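\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\weakly}{\rightharpoonup}
\newcommand{\av}[1]{\langle #1\rangle_i}

\begin{document}

\title[Convergence of inextensible discrete Kirchhoff rods]
{$\Gamma$-convergence and sharp error estimates for inextensible discrete Kirchhoff rods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49M25, 49J45, 65L70, 74K10}
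\keywords{Kirchhoff rods, Discrete rods, $\Gamma$-convergence, Error estimates}

\begin{abstract}
We study framed polygons with prescribed edge lengths as approximations of anisotropic, inhomogeneous and naturally curved Kirchhoff rods. For a class of energies that contains the discrete elastic rods of Bergou \emph{et al.}, we prove $\Gamma$-convergence on arbitrary meshes, with exact boundary conditions and without penalty terms. For clamped rods with $W^{1,2}$ coefficients, the minimal energies converge with order two in the mesh size, whatever the boundary data. Minimizers always converge at an algebraic rate. For almost all data, the discrete and continuous equilibria of bounded energy are in one-to-one correspondence and agree to second order. Examples show that the order, the regularity of the natural strain and the restriction to almost all data cannot be improved. We also find all penalty weights for which the $\Gamma$-convergence theorem of Dondl, Hounkpe and Jesenko holds.
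\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Kirchhoff rod} is an inextensible curve that carries an adapted orthonormal frame. Its energy is a quadratic function of the rate at which the frame turns; see \cite{MM} for a derivation from three-dimensional elasticity. In simulations the rod is often replaced by a polygon with fixed edge lengths and one frame on each edge, as in the \emph{discrete elastic rods} of Bergou \emph{et al.}~\cite{Bergou} and the variant \cite{Korner}. We ask whether, and how fast, such models converge.

Most rigorous results concern beams without twist. For polygonal models we mention the $\Gamma$-limits in \cite{Alibert,Espanol} and, above all, the work of Scholtes, Schumacher and Wardetzky \cite{SSW}. They treat clamped inextensible polygons of mesh size $h$, bound the error in the minimal energy by $Ch$, and prove Hausdorff convergence of almost minimizers in $W^{2,p}$, $p<\infty$, without a rate. For conforming cubic elements, Bartels, Kov\'acs and Schneider \cite{BKS} obtain quasi-optimal estimates near twist-free equilibria with coercive second variation. Convergence of a conforming method with twist is proved in \cite{BR}.

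For polygons with twist, the closest result is due to Dondl, Hounkpe and Jesenko \cite{DHJ}. They prove $\Gamma$-convergence to $\int|u''|^2+|\theta'|^2$, the energy of an isotropic and naturally straight rod. Their recovery polygons are inscribed in the limit curve and are therefore too short. Accordingly, inextensibility is replaced by a penalty whose weight has to grow more slowly than the square of the number of edges.

We improve this result in two directions. First, we prove $\Gamma$-convergence for the general quadratic energy with measurable coefficients, with all edge lengths and boundary conditions imposed exactly. This also yields the full range of admissible penalties in \cite{DHJ}. Second, we make the convergence quantitative. The error in the minimal energy of a clamped rod is $O(h^2)$, with no assumption of uniqueness, stability or mesh uniformity. For almost all boundary data, every equilibrium, stable or not, is approximated with order $h^2$. One might expect this order for minimizers and \emph{all} data, but we show that this is false.

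Several ingredients are known in other settings. Boundary conditions are restored by a finite-dimensional correction in \cite{Hornung} and by a Newton--Kantorovich argument in \cite{SSW}. The exact discrete balance of moments is an instance of the discrete Noether theorem, cf.\ \cite{BS,Jung}, and equilibria are parametrized by the force and moment at one end in \cite{BM}. Our end terms correspond to the end springs of the Hencky bar-chain literature \cite{Wang}. The cancellation of first-order errors on irregular meshes is a case of supraconvergence \cite{Kreiss}. Our main step is to compare a discrete equilibrium with the exact solution that has the same force and moment, rather than the same end values. This comparison requires no nondegeneracy.

Section \ref{sec:model} introduces the models and closes with the main results. Section \ref{sec:lower} contains the lower bound. In Section \ref{sec:approx} we approximate framed curves by inextensible polygons, and in Section \ref{sec:recovery} we construct recovery sequences. The error estimates are proved in Section \ref{sec:rates} and their optimality in Section \ref{sec:sharp}.

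\section{Modeling continuous and discrete rods}\label{sec:model}

\subsection{The continuum energy}
For $v\in\R^3$ let $\hat v$ be the matrix with $\hat vx=v\times x$. Matrices carry the operator norm. A \emph{frame} is a map $\bR\in W^{1,2}((0,L);\SO(3))$, and its \emph{strain} $\omega$ is defined by $\bR'=\bR\hat\omega$. A \emph{rod} is a pair $(u,\bR)$ with $u'=\bR e_1$. Its energy is
\[
\E(\bR):=\int_0^LW(s,\omega(s))\,ds,\qquad
W(s,\omega):=\tfrac12(\omega-\bar\omega(s))\cdot K(s)(\omega-\bar\omega(s)).
\]
The stiffness $K\in L^\infty((0,L);\R^{3\times3})$ is symmetric and uniformly positive definite, and $\bar\omega\in L^2((0,L);\R^3)$ is the natural strain.

Boundary conditions are given by a closed set $\B\subset(\R^3\times\SO(3))^2$. This covers free, pinned, clamped and closed rods. On $L^2((0,L);\R^3\times\R^{3\times3})$ we put $\F(u,\bR):=\E(\bR)$ if $(u,\bR)$ is a rod whose end values $(u(0),\bR(0),u(L),\bR(L))$ lie in $\B$, and $\F:=\infty$ otherwise.

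\subsection{Discrete rods}
A \emph{mesh} is any partition $0=s_0<\dots<s_N=L$. We write $h_i:=s_i-s_{i-1}$, $h:=\max_ih_i$ and $h_0:=h_{N+1}:=0$. The dual points and cells are
\[
t_0:=0,\qquad t_i:=\tfrac12(s_{i-1}+s_i)\quad(1\le i\le N),\qquad t_{N+1}:=L,\qquad I_i:=[t_i,t_{i+1}].
\]
The cell $I_i$, $0\le i\le N$, has length $\ell_i=\frac12(h_i+h_{i+1})\le h$. We denote by $\av f$ the mean of $f$ on $I_i$ and by $\Pi_hf$ the step function with these values. Recall that $\Pi_hf\to f$ in $L^2$ as $h\to0$, and that $\|f-\Pi_hf\|_{L^2}\le h\|f'\|_{L^2}$.

A \emph{discrete rod} consists of points $x_0,\dots,x_N\in\R^3$ and rotations $R_0,\dots,R_{N+1}$ such that
\begin{equation}\label{eq:discrete}
x_i-x_{i-1}=h_iR_ie_1\quad(1\le i\le N),\qquad
R_{i+1}=R_ie^{\hat v_i}\ \text{ with }|v_i|<\pi\quad(0\le i\le N).
\end{equation}
Thus the $i$-th edge has length exactly $h_i$ and carries the frame $R_i$, while $R_0$ and $R_{N+1}$ are attached to the two ends. Put $w_i:=v_i/\ell_i$. We identify the discrete rod with the pair $(u^h,\bR^h)$, where $u^h$ is piecewise affine with $u^h(s_i)=x_i$ and
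\[
\bR^h(s):=R_ie^{(s-t_i)\hat w_i}\quad\text{for }s\in I_i.
\]
The strain $\omega^h$ of $\bR^h$ equals $w_i$ on $I_i$.

\subsection{Discrete strain measures}
Discrete models differ in how they measure the rotation between adjacent frames. A \emph{strain measure} is a smooth map $\psi\colon\{|v|<\pi\}\to\R^3$ with
\begin{equation}\label{eq:psi}
\psi(0)=0,\qquad D\psi(0)=\Id,\qquad|\psi(v)|\ge c|v|\quad\text{for some }c>0.
\end{equation}
To describe the usual choices, let $q_0=\cos\frac{|v|}2$ and $q=\sin\frac{|v|}2\frac v{|v|}$ form the quaternion of $e^{\hat v}$, and let $\Theta^\vartheta:=e^{\vartheta\hat e_1}$. There are $\phi\in[0,\pi)$, $\vartheta\in(-\pi,\pi)$ and a unit vector $b\perp e_1$ with
\[
q_0=\cos\tfrac\phi2\cos\tfrac\vartheta2,\qquad q=\cos\tfrac\phi2\sin\tfrac\vartheta2\,e_1+\sin\tfrac\phi2\,b,
\qquad\text{that is,}\quad e^{\hat v}=\Theta^{\vartheta/2}e^{\phi\hat b}\Theta^{\vartheta/2}.
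\]
For $v=v_i$, the angle $\phi_i$ is the turning angle at $x_i$, and $\vartheta_i$ is the twist relative to parallel transport. The binormal has coordinates $\Theta^{\vartheta_i/2}b_i$ in the frame $R_i$ and $\Theta^{-\vartheta_i/2}b_i$ in the frame $R_{i+1}$. Since $|v|\le\phi+|\vartheta|$, the maps
\[
\psi_{\rm H}:=\vartheta e_1+\phi b,\qquad
\psi_{\sin}:=\vartheta e_1+2\sin\tfrac\phi2\,b,\qquad
\psi_{\tan}:=\vartheta e_1+2\tan\tfrac\phi2\,\Theta^{\vartheta/2}b
\]
satisfy \eqref{eq:psi}. They correspond to Hencky's energy used in \cite{SSW}, to the energy of \cite{DHJ} for equal edges, and to that of \cite{Bergou}. The choices $\psi=v$ and $\psi=2q$, cf.\ \cite{Korner}, are admissible as well. The restriction $|v_i|<\pi$ only discards configurations with $\phi_i=\pi$ or $|\vartheta_i|\ge\pi$, whose energy in these models is at least of order $1/h$.

\subsection{The discrete energy and the main results}
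Fix a strain measure. Let $\omega^{h,\pm}:=\pm\ell_i^{-1}\psi(\pm v_i)$ on $I_i$, and define
\begin{equation}\label{eq:Eh}
\E_h(\bR^h):=\frac12\sum_\pm\int_0^LW(s,\omega^{h,\pm})\,ds=\sum_{i=0}^N\ell_iW_i(w_i),
\end{equation}
where
\[
\overline W_i(w):=\av{W(\cdot,w)},\qquad
W_i(w):=\frac12\sum_\pm\overline W_i\big(\pm\ell_i^{-1}\psi(\pm\ell_iw)\big).
\]
For odd $\psi$ the two terms agree. For $\psi_{\tan}$ they express the curvature binormal in the two adjacent frames, as in \cite{Bergou}. The material data enter through their cell averages. We set $\F_h:=\E_h$ on discrete rods with $(x_0,R_0,x_N,R_{N+1})\in\B$, and $\F_h:=\infty$ otherwise.

\begin{theorem}[$\Gamma$-convergence]\label{thm:gamma}
Along every sequence of meshes with $h\to0$,
\[
\Gamma\text{-}\lim\F_h=\F\quad\text{in }L^2((0,L);\R^3\times\R^{3\times3}).
\]
If $\F_h(u^h,\bR^h)+|u^h(0)|$ is bounded, then for a subsequence $u^h\to u$ in $W^{1,\infty}$ and $\bR^h\weakly\bR$ in $W^{1,2}$. Every rod with $\F(u,\bR)<\infty$ has a recovery sequence with the same end values, with $R_1=R_0$ and $R_N=R_{N+1}$, and with $\bR^h\to\bR$ strongly in $W^{1,2}$.
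\end{theorem}

For the error estimates we clamp both ends. After a rigid motion, the conditions read
\begin{equation}\label{eq:clamped}
(u(0),\bR(0))=(0,\Id),\qquad(u(L),\bR(L))=g=(d,Q)\in\R^3\times\SO(3).
\end{equation}
For $|d|<L$, a (discrete) \emph{equilibrium} is a critical point of the energy among the (discrete) rods that satisfy \eqref{eq:clamped}. We measure the distance between a discrete rod and a rod $(u,\bR)$ by
\[
\err:=\max_{0\le i\le N}|x_i-u(s_i)|+\max_{0\le i\le N+1}|R_i-\bR(t_i)|.
\]

\begin{theorem}[Error estimates]\label{thm:rates}
Let $K$ and $\bar\omega$ be of class $W^{1,2}$, and let $g$ be such that some rod satisfies \eqref{eq:clamped}. The following holds for all meshes with sufficiently small $h$, with constants that do not depend on the mesh.
\begin{itemize}
\item[(i)] $\F$ and $\F_h$ attain their minima, and
\[
|\min\F_h-\min\F|\le Ch^2.
\]
\item[(ii)] There is $\gamma>0$ such that for every minimizer of $\F_h$ there is a minimizer of $\F$ with
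\[
\err+\|\omega^h-\omega\|_{L^\infty}\le Ch^\gamma.
\]
\item[(iii)] Let $|d|<L$, and let $g$ lie outside a null set that depends only on $L$, $K$ and $\bar\omega$. Let $\Lambda$ be any number that is not the energy of an equilibrium. Then the equilibria with energy below $\Lambda$ are finite in number and are in one-to-one correspondence with the discrete equilibria with energy below $\Lambda$. Corresponding pairs satisfy
\[
\err+h\|\omega^h-\omega\|_{L^2}+|\E_h(\bR^h)-\E(\bR)|\le Ch^2.
\]
In particular, every minimizer of $\F_h$ satisfies this estimate with a minimizer of $\F$.
\end{itemize}
\end{theorem}

\begin{theorem}[Optimality]\label{thm:sharp}\leavevmode
\begin{itemize}
\item[(i)] Let $(u,\bR)$ be a rod with continuous strain and $u''\not\equiv0$. On fine uniform meshes, every discrete rod with the same end points has $\err\ge ch^2$.
\item[(ii)] Let $\bar\omega\in L^2$, and let $g$ be the end value of the rod with strain $\bar\omega$, so that $\min\F=0$. If $\inf\F_h\le Ch^2$ for all fine meshes, then $\bar\omega\in W^{1,2}$.
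\item[(iii)] Let $L=2\pi$, $g=(0,\Id)$, $K=\operatorname{diag}(1,1,20)$, $\bar\omega=\frac{21}{20}e_3$ and $\psi=\psi_{\sin}$. The circle $\bR(s)=e^{s\hat e_3}$ is the only minimizer of $\F$. On fine uniform meshes,
\[
\min\F_h=\min\F+\tfrac\pi{12}h^2+o(h^2),
\]
and every minimizer of $\F_h$ has distance $\err\ge ch$ from the circle.
\end{itemize}
\end{theorem}

We do not determine the best exponent $\gamma$ for exceptional data.

\begin{remark}\label{rem:ends}
Theorem \ref{thm:gamma} remains true if one clamps the whole first and last edges, that is, imposes $R_1=R_0$ and $R_N=R_{N+1}$ as in \cite{DHJ,SSW}. Theorem \ref{thm:rates} does not. Take $K=2\,\Id$, $\bar\omega=0$, $g=(0,\Id)$, $\psi_{\rm H}$ and a uniform mesh. With clamped edges, Fenchel's inequality gives $\sum_{i=1}^{N-1}\phi_i\ge2\pi$. Hence $\E_h\ge4\pi^2/(L-h)$, whereas the circle has energy $4\pi^2/L$.
\end{remark}

\begin{remark}
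For $|d|<L$, the proof shows that the constant and the threshold for $h$ in Theorem \ref{thm:rates}(i) depend on $g$ only through $L-|d|$ and an upper bound for $\min\F$. We may therefore minimize in addition over all $Q$ with given $Qe_1$. For $K=\Id$, $\bar\omega=0$ and $\psi_{\rm H}$ this removes the twist. Thus the minimum of $\frac12\sum_{i=0}^N\phi_i^2/\ell_i$ approximates the minimal energy of clamped elasticae in $\R^3$ with order $h^2$. For the scheme of \cite{SSW}, the order $h$ proved there is optimal by Remark \ref{rem:ends}.
\end{remark}

\subsection{The penalized energy}
We recall the setting of \cite{DHJ}. Let $x_0,\dots,x_N$ be a polygon with arbitrary edge lengths $r_i>0$, and let $\varphi_1,\dots,\varphi_N\in\R$. Put $\lambda:=\sum_ir_i/L$ and use the mesh $h_i=r_i/\lambda$. Let $y$ be the $C^1$ curve that is affine on $I_0$ and $I_N$, is cubic on the other cells, and satisfies
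\[
y(t_i)=\tfrac12(x_{i-1}+x_i),\qquad y'(t_i)=(x_i-x_{i-1})/h_i\qquad(1\le i\le N).
\]
Let $z$ be constant on $I_0$ and $I_N$ and affine on the other cells, with $z(t_i)=\varphi_i$. For weights $A_N,B_N\ge0$ define
\[
\G_N(y,z):=\|y''\|_{L^2}^2+\|z'\|_{L^2}^2+A_N|\lambda-1|+B_N\max_ir_i.
\]
We take the infimum if $(y,z)$ has several such representations, and $\infty$ if it has none. Let $\G(u,\theta):=\|u''\|_{L^2}^2+\|\theta'\|_{L^2}^2$ if $(u,\theta)\in W^{2,2}\times W^{1,2}$ and $|u'|\equiv1$, and $\G:=\infty$ otherwise. The main theorem of \cite{DHJ} states that $\G_N$ $\Gamma$-converges to $\G$ for $A_N=N^\alpha$ and $B_N=N^\beta$ with $0<\alpha<2$ and $0<\beta<1$.

\begin{theorem}[All admissible penalties]\label{thm:penalty}
We have $\Gamma\text{-}\lim\G_N=\G$ in $L^2\times L^2$ if and only if
\[
A_N\to\infty,\qquad B_N\to\infty,\qquad B_N/N\to0.
\]
For power weights, the exact range is thus $\alpha>0$ and $0<\beta<1$.
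\end{theorem}

In the proofs, $c$ and $C$ are positive constants that do not depend on the mesh, and $h$ is always sufficiently small.

\section{Lower bound and compactness}\label{sec:lower}

We first compare $\E_h$ with the continuum energy of the interpolating frame.

\begin{lemma}\label{lem:basic}
A bound on $\E_h(\bR^h)$ implies a bound on $\|\omega^h\|_{L^2}$. If $\|\omega^h\|_{L^2}\le\Lambda$, then
\[
\max_i|v_i|+\|(u^h)'-\bR^he_1\|_{L^\infty}+\|\omega^{h,\pm}-\omega^h\|_{L^2}+|\E_h(\bR^h)-\E(\bR^h)|\le C(\Lambda)\sqrt h.
\]
\end{lemma}

\begin{proof}
The first claim follows from $W(s,\omega)\ge c|\omega|^2-C|\bar\omega(s)|^2$ and $|\omega^{h,\pm}|\ge c|\omega^h|$. Next, $|v_i|=\ell_i|w_i|\le\Lambda\sqrt h$. This also bounds the second term, because $(u^h)'=\bR^h(t_i)e_1$ on $(s_{i-1},s_i)$. Since $\psi(v)=v+O(|v|^2)$, we get $|\omega^{h,\pm}-\omega^h|\le C\sqrt h|\omega^h|$ pointwise. Finally, $\omega\mapsto\int W(s,\omega)$ is Lipschitz on bounded subsets of $L^2$.
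\end{proof}

\begin{lemma}\label{lem:even}
If $\bar\omega$ is bounded, then $W_i-\overline W_i$ and each of its derivatives are $O(\ell_i^2)$, uniformly on bounded sets. In particular, $\E_h(\bR^h)=\E(\bR^h)+O(h^2)$ if $\|\omega^h\|_{L^\infty}$ is bounded.
\end{lemma}

\begin{proof}
The map $Y(\ell,w):=\ell^{-1}\psi(\ell w)=\int_0^1D\psi(\tau\ell w)w\,d\tau$ is smooth, and $Y(0,w)=w$. The function $\frac12\sum_\pm\overline W_i(Y(\pm\ell,w))$ is even in $\ell$. It equals $\overline W_i(w)$ for $\ell=0$ and $W_i(w)$ for $\ell=\ell_i$. The coefficients of the quadratic polynomials $\overline W_i$ are uniformly bounded, so Taylor's formula in $\ell$ gives the claim.
\end{proof}

We can now prove compactness and the $\liminf$-inequality in Theorem \ref{thm:gamma}. Suppose that $\F_h(u^h,\bR^h)+|u^h(0)|\le C$. As $u^h$ is $1$-Lipschitz, the bound on $u^h(0)$ is automatic if $u^h$ converges in $L^2$. By Lemma \ref{lem:basic}, along a subsequence $\bR^h\to\bR$ weakly in $W^{1,2}$ and uniformly, and $u^h\to u$ in $W^{1,\infty}$ with $u'=\bR e_1$. The end values of the limit lie in the closed set $\B$. Moreover, $(\bR^h)^\top(\bR^h)'\weakly\bR^\top\bR'$, that is, $\omega^h\weakly\omega$ in $L^2$. By convexity of $W$,
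\[
\liminf\F_h(u^h,\bR^h)=\liminf\E(\bR^h)\ge\F(u,\bR).
\]

\section{Approximation of a framed curve by an inextensible polygon}\label{sec:approx}

\subsection{Sampling the frame}
The \emph{sample} of a rod $(u,\bR)$ is the discrete rod with $R_i:=\bR(t_i)$, $x_0:=u(0)$ and $x_i:=x_{i-1}+h_iR_ie_1$. It has the correct edge lengths, but its vertices need not lie on the curve.

\begin{lemma}\label{lem:sample}\leavevmode
\begin{itemize}
\item[(a)] If $\|\omega\|_{L^2}\le\Lambda$, the sample is well defined and $\|\omega^h-\Pi_h\omega\|_{L^2}\le C(\Lambda)\sqrt h$.
\item[(b)] If $\|\omega\|_{W^{1,2}}\le\Lambda$ and $K,\bar\omega\in W^{1,2}$, then
\[
\max_i|x_i-u(s_i)|+|\E_h(\bR^h)-\E(\bR)|\le C(\Lambda)h^2.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Put $w:=\av\omega$ and $Z(s):=R_i^\top\bR(s)e^{-(s-t_i)\hat w}$ on $I_i$. Then $Z(t_i)=\Id$ and
\[
Z'=(R_i^\top\bR)\,(\hat\omega-\hat w)\,e^{-(s-t_i)\hat w}.
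\]
The middle factor has mean zero. The outer factors differ from $\Id$ by at most $\int_{I_i}|\omega|\le\Lambda\sqrt h$. Since the logarithm is Lipschitz near $\Id$,
\begin{equation}\label{eq:local}
\ell_i|w_i-w|\le C|R_i^\top R_{i+1}-e^{\ell_i\hat w}|=C|Z(t_{i+1})-\Id|\le C\int_{I_i}|\omega|\int_{I_i}|\omega-w|.
\end{equation}
Jensen's inequality gives $\|\omega^h-\Pi_h\omega\|_{L^2}\le C(\max_i\int_{I_i}|\omega|)\|\omega-\Pi_h\omega\|_{L^2}$, which proves (a).

In case (b), $\omega$ is bounded, and so is $\omega^h$ by \eqref{eq:local}. The same estimate now yields $\|\omega^h-\Pi_h\omega\|_{L^2}\le Ch^2$, and hence $\|\omega^h-\omega\|_{L^2}\le Ch$. With $M:=K(\omega-\bar\omega)\in W^{1,2}$ we obtain
\[
\E(\bR^h)-\E(\bR)=\int_0^LM\cdot(\Pi_h\omega-\omega)+O(h^2)
=\int_0^L(M-\Pi_hM)\cdot(\Pi_h\omega-\omega)+O(h^2)=O(h^2).
\]
By Lemma \ref{lem:even} we may replace $\E(\bR^h)$ by $\E_h(\bR^h)$. Finally, $x_i-u(s_i)$ is the error of the midpoint rule for $\int_0^{s_i}u'$, which is at most $h^2\|u'''\|_{L^1}$.
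\end{proof}

\subsection{Correcting the end point}
For a frame $\bR$ with tangent $T:=\bR e_1$ and for $a\in\R^3$, let
\[
\bR^a:=e^{\hat\xi}\,\bR,\qquad\xi:=\chi\,T\times a,\qquad\chi(s):=s(L-s).
\]
This frame has the same end values as $\bR$. With $J(v):=\int_0^1e^{\tau\hat v}d\tau$, the derivative of the exponential is
\begin{equation}\label{eq:dexp}
\frac d{d\tau}\Big|_{\tau=0}e^{\hat v+\tau\hat w}=\widehat{J(v)w}\;e^{\hat v}=e^{\hat v}\;\widehat{J(v)^\top w}.
\end{equation}
Hence $\bR^a$ has strain $\omega^a=\omega+\bR^\top J(\xi)^\top\xi'$. For $|a|\le1$ and for $V=L^2$ or $V=W^{1,2}$, it follows that
\begin{equation}\label{eq:cost}
\|\omega\|_V\le\Lambda\quad\Longrightarrow\quad\|\omega^a-\omega\|_V\le C(\Lambda)|a|.
\end{equation}
In the next lemma, the map $\sigma$ allows us to treat integrals and Riemann sums together.

\begin{lemma}\label{lem:close}
For $\Lambda,\varepsilon>0$ there are $\eta,C>0$ with the following property. Let $\|\omega\|_{L^2}\le\Lambda$ and $|d|\le L-\varepsilon$. Let $\sigma\colon[0,L]\to[0,L]$ be measurable, and suppose that
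\[
\sup_s|\sigma(s)-s|\le\eta,\qquad\kappa:=\Big|d-\int_0^LT(\sigma(s))\,ds\Big|\le\eta.
\]
Then $\int_0^L\bR^a(\sigma(s))e_1\,ds=d$ for some $a$ with $|a|\le C\kappa$.
\end{lemma}

\begin{proof}
Denote the last integral by $G(a)$. Then $|D^2G|\le C$ on the unit ball, and
\[
DG(0)=\int_0^L\big[\chi(\Id-T\otimes T)\big](\sigma(s))\,ds.
\]
Since $|T\circ\sigma-T|\le\Lambda\sqrt\eta$, we have $|\int T|\le L-\varepsilon/2$ for small $\eta$. The unit vector fields that satisfy this bound and $\|T'\|_{L^2}\le\Lambda$ form a compact subset of $C^0$. For each of them, $\int\chi(\Id-T\otimes T)$ is positive definite. Indeed, otherwise $T$ would be parallel to a fixed vector, hence constant by continuity, and $|\int T|=L$. By compactness these matrices are bounded below by $2c\,\Id$ with $c=c(\Lambda,\varepsilon)>0$. For small $\eta$ we conclude that $DG(0)\ge c\,\Id$. After decreasing $\eta$ once more, $a\mapsto a-DG(0)^{-1}(G(a)-d)$ is a contraction of the ball $\{|a|\le2\kappa/c\}$ into itself. Its fixed point solves $G(a)=d$.
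\end{proof}

\section{Recovery sequence}\label{sec:recovery}

\subsection{Construction of the sequence}
We complete the proof of Theorem \ref{thm:gamma}. Let $\F(u,\bR)<\infty$ and $d:=u(L)-u(0)$. Let $\rho_h$ be the continuous function that equals $0$ on $I_0$, equals $L$ on $I_N$, and is affine in between. Put $\sigma_h:=\rho_h(t_i)$ on $(s_{i-1},s_i]$. Then $|\sigma_h(s)-s|\le Ch$. There are $a_h\to0$ with
\begin{equation}\label{eq:closed}
\sum_{i=1}^Nh_i\bR^{a_h}(\rho_h(t_i))e_1=d.
\end{equation}
For $|d|<L$ this is Lemma \ref{lem:close}. For $|d|=L$ the tangent is constant, and we take $a_h=0$.

Let $(u^h,\bR^h)$ be the sample of the rod that starts at $u(0)$ and has the frame $\bR^{a_h}\circ\rho_h$. It satisfies $R_0=R_1=\bR(0)$, $R_N=R_{N+1}=\bR(L)$ and, by \eqref{eq:closed}, $x_N=u(L)$. The strain of $\bR^{a_h}\circ\rho_h$ is $\rho_h'\,\omega^{a_h}\circ\rho_h$ on $(t_1,t_N)$ and zero elsewhere. It converges to $\omega$ in $L^2$, by \eqref{eq:cost} and the continuity of translations and dilations in $L^2$. Lemma \ref{lem:sample}(a) then gives $\omega^h\to\omega$ in $L^2$. From
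\begin{equation}\label{eq:Z}
Z'=Z\,\widehat{\bR(\omega^h-\omega)}\qquad\text{for }Z:=\bR^h\bR^\top
\end{equation}
we obtain $\bR^h\to\bR$ uniformly, and thus in $W^{1,2}$. By Lemma \ref{lem:basic}, $u^h\to u$ and $\F_h(u^h,\bR^h)\to\F(u,\bR)$. \qed

\subsection{The range of the penalties}
We prove Theorem \ref{thm:penalty}. Assume first that the three conditions hold. The lower bound follows as in \cite{DHJ}. If $(y_N,z_N)\to(u,\theta)$ with bounded energy, the convergence is weak in $W^{2,2}\times W^{1,2}$, and the penalties force $\lambda\to1$ and $h\to0$. Since $|y_N'(t_i)|=\lambda$, we have $||y_N'|-\lambda|\le\sqrt h\|y_N''\|_{L^2}$. Hence $|u'|\equiv1$, and weak lower semicontinuity applies.

For the upper bound let $\G(u,\theta)<\infty$. Let $\mathbf B$ be a Bishop frame of $u$, that is, a frame with $\mathbf B'=\widehat{u'\times u''}\,\mathbf B$ and $\mathbf Be_1=u'$. The strain of $\bR:=\mathbf B\Theta^\theta$ satisfies $\omega\cdot e_1=\theta'$ and $|\omega|^2=|u''|^2+|\theta'|^2$. Take the recovery sequence above for $K=2\,\Id$, $\bar\omega=0$, $\psi_{\sin}$ and $h_i=L/N$. Put $\varphi_1:=\theta(0)$ and $\varphi_{i+1}:=\varphi_i+\vartheta_i$. Then $z_N'=\omega^{h,+}\cdot e_1\to\theta'$ in $L^2$, so $z_N\to\theta$. Because the edges are equal, $y_N'$ is the piecewise affine interpolant of the values $R_ie_1$ at the points $t_i$. Hence $y_N\to u$. Since $\lambda=1$,
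\[
\G_N(y_N,z_N)\le\sum_{i=1}^{N-1}\frac{4\sin^2(\phi_i/2)+\vartheta_i^2}h+\frac{B_NL}N=\E_h(\bR^h)+\frac{B_NL}N\to\G(u,\theta).
\]

Conversely, assume $\Gamma$-convergence. A recovery sequence for $(se_1,0)$ has $y_N''\to0$ in $L^2$, so $\lambda=|y_N'(0)|\to1$. As $\max_ir_i\ge\lambda L/N$, this gives $B_N/N\to0$. Straight equilateral polygons of length $2L$ show that $\G_N(2se_1,0)\le A_N+2LB_N/N$. Since $\G(2se_1,0)=\infty$, we get $A_N\to\infty$. Finally we use the example from \cite[Section 3]{DHJ}. Take the polygon with vertices $0$, $e_1$, $2e_1$, $2e_1+e_2$, scale it by $L/3$, and insert $N-3$ vertices into its first edge. Then $\lambda=1$, the spline $y$ does not depend on $N$, and $|y'(2L/3)|=1/\sqrt2$. Thus $\G(y,0)=\infty$, while $\G_N(y,0)\le C+LB_N$. Hence $B_N\to\infty$. \qed

\section{Equilibria and error estimates}\label{sec:rates}

In this section $K,\bar\omega\in W^{1,2}$, and we impose \eqref{eq:clamped}. The functional $\F$ attains its minimum by the direct method. So does $\F_h$ for small $h$. Indeed, the set $\{\F_h\le\min\F+1\}$ is nonempty by Theorem \ref{thm:gamma}, and it is compact because $|v_i|\le C\sqrt h$ on it. Until Subsection \ref{sub:taut} we assume $|d|<L$.

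\subsection{Balance of moments}
Under the variation $e^{\tau\hat\xi}\bR$ with $\xi\in W_0^{1,2}$, the strain has derivative $\bR^\top\xi'$ and the end point has derivative $\int\xi\times u'$. The latter is onto $\R^3$, by the proof of Lemma \ref{lem:close}. By the multiplier rule, a clamped rod is therefore an equilibrium if and only if there is $n\in\R^3$ with $\int\bR K(\omega-\bar\omega)\cdot\xi'=\int\xi\cdot(u'\times n)$ for all $\xi$. Equivalently,
\begin{equation}\label{eq:EL}
K(\omega-\bar\omega)=\bR^\top(\mu-u\times n)\qquad\text{for some }p=(\mu,n)\in\R^6.
\end{equation}

For a discrete rod we replace $R_i$ by $e^{\tau\hat\xi_i}R_i$, where $\xi_0=\xi_{N+1}=0$. Note that $R_iJ(v_i)=\av{\bR^h}$, and that this matrix is invertible since $|v_i|<2\pi$. By \eqref{eq:dexp}, the derivative $\dot v_i$ of $v_i$ satisfies $\av{\bR^h}\dot v_i=\xi_{i+1}-\xi_i$. The derivatives of $\E_h$ and of $x_N$ are therefore
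\[
\sum_{i=0}^NM_i\cdot(\xi_{i+1}-\xi_i)\quad\text{and}\quad\sum_{i=1}^N\xi_i\times(x_i-x_{i-1}),
\qquad\text{where }M_i:=\av{\bR^h}^{-\top}\nabla W_i(w_i).
\]
The second map is onto. Otherwise all edges would be parallel; as $|v_i|<\pi$, they would point in the same direction, and $|d|=L$. The multiplier rule now reads $M_{i-1}-M_i=(x_i-x_{i-1})\times n$. Hence discrete equilibria are characterized by
\begin{equation}\label{eq:DEL}
\nabla W_i(w_i)=\av{\bR^h}^\top(\mu-x_i\times n)\quad(0\le i\le N)\qquad\text{for some }p=(\mu,n)\in\R^6.
\end{equation}
In both cases the rod determines its \emph{multiplier} $p$, since it does not lie on a line.

For discrete rods of bounded energy we have $|v_i|\le C\sqrt h$, and therefore
\begin{equation}\label{eq:grad}
\begin{split}
\nabla W_i(w_i)&=\frac12\sum_\pm D\psi(\pm v_i)^\top\nabla\overline W_i\big(\pm\ell_i^{-1}\psi(\pm v_i)\big)\\
&=\av Kw_i-\av{K\bar\omega}+O\big(\sqrt h(1+|w_i|)\big).
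\end{split}
\end{equation}

\begin{lemma}\label{lem:bounds}
For $\Lambda,\varepsilon>0$ there is $P$ with the following property. If $|d|\le L-\varepsilon$, every equilibrium with energy at most $\Lambda$ has $|p|\le P$. For small $h$, every discrete equilibrium with energy at most $\Lambda$ has $|p|\le P$ and $\max_i|w_i|\le P$.
\end{lemma}

\begin{proof}
The curves with $u(0)=0$, $|u'|\equiv1$, $\|u''\|_{L^2}\le C$ and $|u(L)|\le L-\varepsilon/2$ form a compact subset of $C^1$. None of them lies on a line. Consequently
\begin{equation}\label{eq:gram}
\|\mu-u\times n\|_{L^2}\ge c|p|\quad\text{for all }p\in\R^6,
\end{equation}
uniformly on this set. Together with \eqref{eq:EL}, this proves the first claim.

In the discrete case $\av{\bR^h}=R_i+O(\sqrt h)$. By \eqref{eq:DEL} and \eqref{eq:grad},
\[
|\mu-x_i\times n|\le C(1+|w_i|),\qquad|w_i|\le C(1+|p|).
\]
The curve $u(s):=\int_0^s\bR^he_1$ differs from $x_i$ on $I_i$ by at most $C\sqrt h$, so \eqref{eq:gram} applies to it. We get $(c-C\sqrt h)|p|\le C(1+\|\omega^h\|_{L^2})\le C$, and both bounds follow.
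\end{proof}

\subsection{Comparison at equal multipliers}
For $p\in\R^6$ let $(u^p,\bR^p)$, with strain $\omega^p$, solve
\begin{equation}\label{eq:IVP}
u'=\bR e_1,\quad\bR'=\bR\hat\omega,\quad\omega=\bar\omega+K^{-1}\bR^\top(\mu-u\times n),\qquad(u,\bR)(0)=(0,\Id).
\end{equation}
The solution exists on $[0,L]$ because $\bR$ stays in $\SO(3)$ and $|u|\le L$. For bounded $p$, the strain $\omega^p$ is bounded in $W^{1,2}$. The integral form of \eqref{eq:IVP} is a polynomial equation for $p$ and $(u,\bR)\in C^0$. Its linearization in $(u,\bR)$ is the identity minus a Volterra operator, hence invertible. By the analytic implicit function theorem, $p\mapsto(u^p,\bR^p,\omega^p)\in C^0$ is real analytic. So are $p\mapsto\E(\bR^p)$ and the \emph{shooting map}
\[
\Sigma\colon\R^6\to\R^3\times\SO(3),\qquad\Sigma(p):=(u^p(L),\bR^p(L)).
\]
The equilibria are exactly the rods $(u^p,\bR^p)$ with $\Sigma(p)=g$. In the next statement no condition is imposed at $s=L$.

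\begin{proposition}\label{prop:compare}
Let a discrete rod with $x_0=0$ and $R_0=\Id$ satisfy \eqref{eq:DEL}, with $|p|\le P$ and $\max_i|w_i|\le P$. Then, with $\err$ denoting its distance from $(u^p,\bR^p)$,
\[
\err+|\E_h(\bR^h)-\E(\bR^p)|\le Ch^2,\qquad\|\omega^h-\omega^p\|_{L^2}\le Ch,\qquad\|\omega^h-\omega^p\|_{L^\infty}\le C\sqrt h,
\]
where $C=C(P)$.
\end{proposition}

\begin{proof}
We omit the superscript $p$. Let $\varrho:=1+|K'|+|\bar\omega'|\in L^2$ and $o_i:=\int_{I_i}\varrho$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:osc}
\ell_i\le o_i\le C\sqrt h,\qquad\sum_i\ell_io_i^2\le Ch^2.
\end{equation}
Call a function $f$ \emph{regular} if $|f|\le C$ and $|f'|\le C\varrho$. The functions $K$, $K^{-1}$, $\bar\omega$, $u$, $\bR$, $\omega$ and their products are regular. For regular $f_1,f_2$ we have $f_1-\av{f_1}=O(o_i)$ on $I_i$, and hence $\av{f_1f_2}=\av{f_1}\av{f_2}+O(o_i^2)$. Put
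\[
E_i:=\max_{j\le i}|R_j-\bR(t_j)|,\qquad\delta_i:=w_i-\av\omega,\qquad\Delta_i:=h^2+o_i^2+E_i.
\]
The midpoint rule and \eqref{eq:Z} give
\begin{equation}\label{eq:nodal}
|x_i-u(s_i)|\le C(h^2+E_i),\qquad|\bR^h-\bR|\le E_i+C\ell_i(|\delta_i|+o_i)\quad\text{on }I_i.
\end{equation}

\emph{Step 1: the error in one cell.} Averaging \eqref{eq:EL} over $I_i$, and applying Lemma \ref{lem:even} to \eqref{eq:DEL}, we get
\begin{align*}
\av K\av\omega-\av{K\bar\omega}&=\av\bR^\top(\mu-\av u\times n)+O(o_i^2),\\
\av Kw_i-\av{K\bar\omega}&=\av{\bR^h}^\top(\mu-x_i\times n)+O(h^2).
\end{align*}
Since $I_i=[s_i-\frac12h_i,s_i+\frac12h_{i+1}]$, we have $\av u=u(s_i)+\frac14(h_{i+1}-h_i)u'(s_i)+O(h^2)$. We subtract the two equations and use \eqref{eq:nodal}. This yields
\[
\av K\delta_i=\tfrac14(h_{i+1}-h_i)\av\bR^\top(u'(s_i)\times n)+O(\Delta_i+\ell_i|\delta_i|).
\]
For small $h$ it follows that $|\delta_i|\le C(h+\Delta_i)$, so $\ell_i|\delta_i|\le C\Delta_i$. As $|h_{i+1}-h_i|\le2\ell_i\le2o_i$, we conclude that
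\begin{equation}\label{eq:delta}
\delta_i=\tfrac14(h_{i+1}-h_i)F(s_i)+O(\Delta_i),\qquad F:=K^{-1}\bR^\top(u'\times n),
\end{equation}
and that $|\bR^h-\bR|\le C\Delta_i$ on $I_i$.

\emph{Step 2: cancellation of the first-order terms.} For a regular matrix-valued $f$, \eqref{eq:delta} gives
\[
\int_{I_i}f(\omega^h-\omega)=\ell_i\av f\delta_i+O(\ell_io_i^2)=\tfrac18(h_{i+1}^2-h_i^2)(fF)(s_i)+O(\ell_i\Delta_i).
\]
Summation by parts shows that
\[
\Big|\sum_{i<j}(h_{i+1}^2-h_i^2)(fF)(s_i)\Big|\le h^2\big(\|fF\|_{L^\infty}+\|(fF)'\|_{L^1}\big).
\]
With \eqref{eq:osc} we obtain, for $0\le j\le N+1$,
\begin{equation}\label{eq:weak}
\Big|\int_0^{t_j}f(\omega^h-\omega)\Big|\le Ch^2+C\sum_{i<j}\ell_iE_i.
\end{equation}

\emph{Step 3: conclusion.} Integrate \eqref{eq:Z} over $(0,t_j)$, and write $Z=\Id+(Z-\Id)$ on the right-hand side. The first part is controlled by \eqref{eq:weak} with $f=\bR$. For the second we use $|Z-\Id|\le C\Delta_i$ on $I_i$ and $|\omega^h-\omega|\le C$. Thus
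\[
E_j\le Ch^2+C\sum_{i<j}\ell_iE_i,
\]
and the discrete Gr\"onwall inequality gives $E_{N+1}\le Ch^2$. By \eqref{eq:nodal}, $\err\le Ch^2$. By \eqref{eq:delta}, $|\omega^h-\omega|\le C(h+o_i)$ on $I_i$, which proves both estimates for the strain. Finally, by Lemma \ref{lem:even},
\[
\E_h(\bR^h)-\E(\bR)=\int_0^LK(\omega-\bar\omega)\cdot(\omega^h-\omega)+O\big(h^2+\|\omega^h-\omega\|_{L^2}^2\big).
\]
This is $O(h^2)$ by \eqref{eq:weak}.
\end{proof}

\subsection{Convergence of the minimal energy}
We prove Theorem \ref{thm:rates}(i). A minimizer $(u,\bR)$ of $\F$ is an equilibrium, so its strain is bounded in $W^{1,2}$ by Lemma \ref{lem:bounds}. Apply Lemma \ref{lem:close} with $\sigma:=t_i$ on $(s_{i-1},s_i]$. By Lemma \ref{lem:sample}(b) we have $\kappa\le Ch^2$, and thus $|a|\le Ch^2$. The sample of the rod with frame $\bR^a$ satisfies \eqref{eq:clamped}. Lemma \ref{lem:sample}(b) and \eqref{eq:cost} give
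\[
\min\F_h\le\E(\bR^a)+Ch^2\le\min\F+Ch^2.
\]

Conversely, let $p$ be the multiplier of a minimizer of $\F_h$. By Lemma \ref{lem:bounds} and Proposition \ref{prop:compare},
\begin{equation}\label{eq:residual}
|p|\le P,\qquad|\Sigma(p)-g|+|\E(\bR^p)-\min\F_h|\le Ch^2.
\end{equation}
Choose $v$ with $|v|\le Ch^2$ and $e^{\hat v}\bR^p(L)=Q$. The frame $e^{s\hat v/L}\bR^p(s)$ has the correct end values. Its strain is $\omega^p+O(h^2)$, and its curve ends at $d+O(h^2)$. Lemma \ref{lem:close} with $\sigma(s)=s$, together with \eqref{eq:cost}, produces a rod that satisfies \eqref{eq:clamped} and has energy $\E(\bR^p)+O(h^2)$. Hence $\min\F\le\min\F_h+Ch^2$. \qed

\subsection{Convergence of minimizers}
We use the \L ojasiewicz inequality \cite[Section 6]{BiM}: if $\Phi$ is real analytic on $\R^m$ with nonempty zero set $\mathcal Z$, then for every compact set there are $C,\theta>0$ such that $\operatorname{dist}(p,\mathcal Z)\le C|\Phi(p)|^\theta$ on that set. We apply it to
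\[
\Phi(p):=|\Sigma(p)-g|_2^2+(\E(\bR^p)-\min\F)^2,
\]
where $|\cdot|_2$ is the Euclidean norm on $\R^3\times\R^{3\times3}$. The zeros of $\Phi$ are the multipliers of the minimizers of $\F$. By \eqref{eq:residual} and part (i), the multiplier $p$ of a discrete minimizer has $\Phi(p)\le Ch^4$. Hence $|p-p_*|\le Ch^{4\theta}$ for some $p_*\in\mathcal Z$. The solution of \eqref{eq:IVP} is locally Lipschitz in $p$, so Proposition \ref{prop:compare} gives Theorem \ref{thm:rates}(ii) with $\gamma=\min\{4\theta,\frac12\}$. \qed

\subsection{Correspondence of equilibria}
The null set in Theorem \ref{thm:rates}(iii) is the set of critical values of $\Sigma$. It has measure zero by Sard's theorem. Let $g$ be a regular value, and let $P$ be given by Lemma \ref{lem:bounds}. Since $\Sigma$ maps between manifolds of dimension six, the equation $\Sigma(p)=g$ has finitely many solutions $p_1,\dots,p_m$ with $|p|\le P$.

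We construct a discrete shooting map on $\{|p|\le P+1\}$. Given $R_i$ and $x_i$ with $|x_i|\le L$, equation \eqref{eq:DEL} for $w=w_i$ reads
\[
w=\av K^{-1}\Big(\av{K\bar\omega}+J(\ell_iw)^\top R_i^\top(\mu-x_i\times n)-\nabla(W_i-\overline W_i)(w)\Big).
\]
We have $|J|\le1$. By Lemma \ref{lem:even}, there is thus a radius $P'\ge P+1$ such that, for small $h$, the right-hand side maps $\{|w|\le P'\}$ into its interior with Lipschitz constant $O(h)$. So there is exactly one solution $w_i$ in this ball. It is a smooth function of $(x_i,R_i,p)$ whose first and second derivatives are bounded independently of the mesh.

Starting from $(0,\Id)$ and using \eqref{eq:discrete}, we obtain a discrete rod for each $p$. Put $\Sigma_h(p):=(x_N,R_{N+1})$. The $i$-th step of the recursion changes $(x_i,R_i)$ by a function that is $O(\ell_i)$ in $C^2$. By the chain rule and the discrete Gr\"onwall inequality, $\Sigma_h$ is bounded in $C^2$. By Proposition \ref{prop:compare}, $|\Sigma_h-\Sigma|\le Ch^2$. Interpolation gives $\Sigma_h\to\Sigma$ in $C^1$.

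By the inverse function theorem, each $p_j$ has a fixed neighborhood in which $\Sigma_h(p)=g$ has exactly one solution $p_j^h$ for small $h$, and $|p_j^h-p_j|\le Ch^2$. In the rest of $\{|p|\le P\}$ we have $|\Sigma-g|\ge c$, so there are no further solutions. By Lemma \ref{lem:bounds}, every discrete equilibrium with energy below $\Lambda$ belongs to one of the $p_j^h$. Proposition \ref{prop:compare} gives the asserted estimate for the pair with multipliers $p_j^h$ and $p_j$. As $\E(\bR^{p_j})\ne\Lambda$, the two energies lie on the same side of $\Lambda$ for small $h$. This proves the correspondence. For the statement on minimizers, choose $\Lambda>\min\F$ so that no equilibrium has energy in $(\min\F,\Lambda]$. \qed

\subsection{Taut rods}\label{sub:taut}
It remains to prove (i) and (ii) for $|d|=L$. All admissible rods, continuous or discrete, are then straight. Their strains have the form $\tau e_1$, and the only constraint is that $\int\tau$ lies in a given coset of $2\pi\Z$. In particular, every admissible $(u^h,\bR^h)$ is itself an admissible rod.

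A minimizer of $\F$ has $\tau=(\mu_1+e_1\cdot K\bar\omega)/K_{11}\in W^{1,2}$ for a constant $\mu_1$. Its sample is admissible, so $\min\F_h\le\min\F+Ch^2$ by Lemma \ref{lem:sample}(b). For a discrete minimizer, $\mu_1^h:=e_1\cdot\nabla W_i(w_i)$ does not depend on $i$. By \eqref{eq:grad} and the bound on $\|\omega^h\|_{L^2}$, both $\mu_1^h$ and the $w_i$ are bounded, and
\[
\tau^h=(\mu_1^h+e_1\cdot K\bar\omega)/K_{11}+O(\sqrt h)\quad\text{uniformly}.
\]
Lemma \ref{lem:even} gives $\min\F_h\ge\E(\bR^h)-Ch^2\ge\min\F-Ch^2$, which proves (i). The total twist $\int\tau^h$ ranges over a finite set, and $\E(\bR^h)\to\min\F$. For small $h$ it therefore equals the total twist of a minimizer of $\F$. For that minimizer we get $\mu_1^h-\mu_1=O(\sqrt h)$, and (ii) follows with $\gamma=\frac12$. The proof of Theorem \ref{thm:rates} is complete. \qed

\section{Optimality of the estimates}\label{sec:sharp}

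We prove the three parts of Theorem \ref{thm:sharp} in turn.

\subsection{Distance of an inextensible polygon from a curve}
Let $T:=u'$ and $y_i:=x_i-u(s_i)$, so that $y_0=y_N=0$. Since $1-a\cdot b=\frac12|a-b|^2$ for unit vectors,
\[
\sum_{i=1}^N(y_i-y_{i-1})\cdot T(t_i)=\frac12\sum_{i=1}^N\int_{s_{i-1}}^{s_i}|T-T(t_i)|^2-\frac h2\sum_{i=1}^N|R_ie_1-T(t_i)|^2.
\]
Summing by parts on the left, we obtain
\[
\|T'\|_{L^1}\err+\tfrac L2\err^2\ge\tfrac{h^2}{24}\big(\|T'\|_{L^2}^2+o(1)\big).
\]
This implies $\err\ge ch^2$. \qed

\subsection{Regularity of the natural strain}
The functions $\omega^{h,\pm}$ are constant on each cell, so $\inf\F_h\ge c\|\bar\omega-\Pi_h\bar\omega\|_{L^2}^2$. The hypothesis therefore gives
\[
\sum_i\int_{I_i}\int_{I_i}|\bar\omega(s)-\bar\omega(s')|^2\,ds\,ds'\le Ch^3.
\]
Use the meshes with interior nodes $(\tau+h\Z)\cap(0,L)$, and average over $\tau\in(0,h)$. Away from the ends, two points at distance at most $h/2$ share a cell for at least half of the values of $\tau$. For every interval $U\Subset(0,L)$ and small $h$, we get
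\[
\int_U\int_{-h/2}^{h/2}|\bar\omega(s-r)-\bar\omega(s)|^2\,dr\,ds\le Ch^3,
\]
with $C$ independent of $U$. Let $\eta_h$ be a standard mollifier supported in $(-h/2,h/2)$. Then $\int\eta_h'=0$ and $\|\eta_h'\|_{L^2}^2\le Ch^{-3}$, so $\|(\eta_h*\bar\omega)'\|_{L^2(U)}\le C$. Letting $h\to0$ and exhausting $(0,L)$, we find $\bar\omega\in W^{1,2}$. \qed

\subsection{A ring at its buckling threshold}
Rings whose natural curvature is too large buckle into saddle shapes, see \cite{Mouthuy}. The data in Theorem \ref{thm:sharp}(iii) place the continuous ring exactly at the threshold and the discrete ring slightly beyond it. We write $k=20$, so that $K=\operatorname{diag}(1,1,k)$ and $\bar\omega=(1+\frac1k)e_3$.

\emph{Step 1: the continuous problem.} We claim that
\begin{equation}\label{eq:ring}
\E(\bR)\ge\pi/k\quad\text{for all frames with }\bR(0)=\bR(2\pi)=\Id,
\end{equation}
whether or not the curve closes, with equality only for $\bR=e^{s\hat e_3}$. A minimizer in this class exists and satisfies \eqref{eq:EL} with $n=0$. With $M:=\bR^\top\mu$, this means
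\[
\omega=M+\beta e_3,\qquad\beta=1+\tfrac1k-(1-\tfrac1k)M\cdot e_3.
\]
Since $M'=M\times\omega=\beta M\times e_3$, both $M\cdot e_3$ and $\beta$ are constant. Thus $\bR'=\hat\mu\bR+\beta\bR\hat e_3$, and
\[
\bR(s)=e^{s\hat\mu}e^{s\beta\hat e_3},\qquad2W=\mu_1^2+\mu_2^2+\mu_3^2/k.
\]
If $\mu$ is parallel to $e_3$, then $\omega=je_3$ with $j\in\Z$. In this case $2W=k(j-1-\frac1k)^2\ge\frac1k$, with equality only for $j=1$. Otherwise $e^{2\pi\hat\mu}=e^{-2\pi\beta\hat e_3}$ fixes two independent vectors and is the identity. Then $|\mu|\ge1$ and $2W>|\mu|^2/k\ge\frac1k$. This proves the claim. In particular, the circle is the only minimizer of $\F$, and its multiplier is $p_*=(-e_3,0)$.

\emph{Step 2: discrete competitors.} For small $t$ consider the frames
\[
s\mapsto e^{s\hat\mu_t}e^{2s\hat e_3},\qquad\mu_t:=-(\sin t,0,\cos t).
\]
They equal $\Id$ at both ends, and $t=0$ gives the circle. Their tangents are trigonometric polynomials that contain only the frequencies $\pm1,\pm2,\pm3$. For $N\ge4$, their samples on the uniform mesh are therefore closed. Let $f_h(t)$ be the discrete energy of the sample.

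Consider a cell of length $\ell$ with midpoint $m$, and put $S:=\sin\frac\ell2$, $\nu:=2S/\ell$ and $y:=1-\cos t$. Multiplying the quaternions of the three factors in $R_i^\top R_{i+1}=e^{-2t_i\hat e_3}e^{\ell\hat\mu_t}e^{2t_{i+1}\hat e_3}$ gives
\[
q_0=\cos\tfrac\ell2-yS\sin\ell,\qquad q=S\,(-\sin t\cos2m,\ \sin t\sin2m,\ 1+y\cos\ell).
\]
Since $\psi_{\sin}=(2\arctan(q_1/q_0),2q_2,2q_3)$ is odd in $v$,
\[
2W_i(w_i)=\frac4{\ell^2}\arctan^2\frac{q_1}{q_0}+\nu^2\sin^2t\,\sin^22m+k\Big(\nu(1+y\cos\ell)-1-\frac1k\Big)^2.
\]
This is smooth in $(\ell,t,m)$, also at $\ell=0$, and even in $t$. It therefore equals $k(\nu-1-\frac1k)^2+Ht^2+O(t^4)$ uniformly in the cell, where
\begin{align*}
H&=\nu^2\big(1+\tan^2\tfrac\ell2\,\cos^22m\big)+(k(\nu-1)-1)\nu\cos\ell\\
&=\ell^2\Big(\frac{11-k}{24}+\frac{\cos^22m}4\Big)+O(\ell^4)\le-\frac{\ell^2}8+O(\ell^4).
\end{align*}
Here we used $\nu=1-\ell^2/24+O(\ell^4)$. Hence $f_h(t)\le f_h(0)-ch^2t^2+Ct^4$. Taking for $t$ a small multiple of $h$, we obtain
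\begin{equation}\label{eq:gain}
\min\F_h\le f_h(0)-ch^4.
\end{equation}
Moreover,
\begin{equation}\label{eq:f0}
f_h(0)=\frac\pi k+\sum_i\frac{\ell_i^3}{24}+O(h^4)=\frac\pi k+\frac\pi{12}h^2+O(h^3).
\end{equation}

\emph{Step 3: a lower bound for the discrete energy.} Write the strain of a discrete minimizer as $\omega^h=e_3+\zeta$, and let $\|\zeta\|$ denote the supremum norm. By Theorem \ref{thm:rates}(ii), $\|\zeta\|\to0$. Put $G_i:=W_i-\overline W_i$. Then $\E_h(\bR^h)=\E(\bR^h)+\sum_i\ell_iG_i(w_i)$ and $f_h(0)=\pi/k+\sum_i\ell_iG_i(e_3)$. By \eqref{eq:ring} and Lemma \ref{lem:even},
\[
\min\F_h-f_h(0)\ge\sum_i\ell_i\nabla G_i(e_3)\cdot(w_i-e_3)-Ch^2\|\zeta\|^2.
\]
The function $G_i$ is even in each of its first two variables. So $\nabla G_i(e_3)$ is a multiple of $e_3$ of size $O(h^2)$, and it is the same for all $1\le i\le N-1$. The last sum is therefore bounded in modulus by $Ch^2|\int\zeta\cdot e_3|+Ch^3\|\zeta\|$.

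Now integrate \eqref{eq:Z} with $\bR=e^{s\hat e_3}$. We have $Z(0)=Z(2\pi)=\Id$ and $|Z-\Id|\le C\|\zeta\|$, so $\int e^{s\hat e_3}\zeta\,ds=O(\|\zeta\|^2)$. The third component of this integral is $\int\zeta\cdot e_3$. Together with \eqref{eq:gain}, we arrive at
\[
-C\big(h^3\|\zeta\|+h^2\|\zeta\|^2\big)\le\min\F_h-f_h(0)\le-ch^4.
\]
By \eqref{eq:f0}, this proves the expansion of $\min\F_h$. It also shows that $\|\zeta\|\ge ch$.

\emph{Step 4: the distance from the circle.} Let $p$ be the multiplier of the discrete minimizer. By the proof of Theorem \ref{thm:rates}(ii), $p\to p_*$. In \eqref{eq:delta} we now have $\Delta_i\le Ch^2$ and $|F|\le C|n|\le C|p-p_*|$. Since also $|\omega^p-e_3|\le C|p-p_*|$, we get $\|\zeta\|\le C(|p-p_*|+h^2)$. Hence $|p-p_*|\ge ch$.

The derivative of $p\mapsto\bR^p\in C^0$ at $p_*$ is injective. Indeed, if the variation of $\bR$ in a direction $(\dot\mu,\dot n)$ vanishes, then so do the variations of $u$ and $\omega$. Then \eqref{eq:IVP} gives $\dot\mu-u^{p_*}\times\dot n\equiv0$, and thus $(\dot\mu,\dot n)=0$. Consequently $\|\bR^p-\bR^{p_*}\|_{L^\infty}\ge c|p-p_*|$ near $p_*$. The function $\bR^p-\bR^{p_*}$ has Lipschitz constant at most $C|p-p_*|$, so a bound of the same form holds for its maximum over the points $t_i$. By Proposition \ref{prop:compare}, the distance of the discrete minimizer from the circle satisfies
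\[
\err\ge c|p-p_*|-Ch^2\ge ch.
\]
This completes the proof of Theorem \ref{thm:sharp}. \qed

\begin{thebibliography}{99}

\bibitem{Alibert} J.-J. Alibert, A. Della Corte and P. Seppecher, Convergence of Hencky-type discrete beam model to Euler inextensible elastica in large deformation: rigorous proof, in \emph{Mathematical Modelling in Solid Mechanics}, Springer, 2017, 1--12.

\bibitem{BKS} S. Bartels, B. Kov\'acs and D. Schneider, Quasi-optimal error estimates for the approximation of stable stationary states of the elastic energy of inextensible curves, arXiv:2509.01287.

\bibitem{BR} S. Bartels and P. Reiter, Numerical solution of a bending-torsion model for elastic rods, \emph{Numer. Math.} 146 (2020), 661--697.

\bibitem{Bergou} M. Bergou, M. Wardetzky, S. Robinson, B. Audoly and E. Grinspun, Discrete elastic rods, \emph{ACM Trans. Graph.} 27 (2008), Art. 63.

\bibitem{BiM} E. Bierstone and P. D. Milman, Semianalytic and subanalytic sets, \emph{Publ. Math. IH\'ES} 67 (1988), 5--42.

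\bibitem{BS} A. I. Bobenko and Yu. B. Suris, Discrete time Lagrangian mechanics on Lie groups, with an application to the Lagrange top, \emph{Comm. Math. Phys.} 204 (1999), 147--188.

\bibitem{BM} T. Bretl and Z. McCarthy, Quasi-static manipulation of a Kirchhoff elastic rod based on a geometric analysis of equilibrium configurations, \emph{Int. J. Robot. Res.} 33 (2014), 48--68.

\bibitem{DHJ} P. Dondl, C. A. Hounkpe and M. Jesenko, $\Gamma$-convergence of a discrete Kirchhoff rod energy, \emph{ESAIM Control Optim. Calc. Var.} 30 (2024), Art. 53. We refer to the version arXiv:2306.10936.

\bibitem{Espanol} M. I. Espa\~nol, D. Golovaty and J. P. Wilber, Euler elastica as a $\Gamma$-limit of discrete bending energies of one-dimensional chains of atoms, arXiv:1604.07879.

\bibitem{Hornung} P. Hornung, Deformation of framed curves with boundary conditions, \emph{Calc. Var. Partial Differential Equations} 60 (2021).

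\bibitem{Jung} P. Jung, S. Leyendecker, J. Linn and M. Ortiz, A discrete mechanics approach to the Cosserat rod theory. Part 1: static equilibria, \emph{Int. J. Numer. Methods Eng.} 85 (2011), 31--60.

\bibitem{Korner} K. Korner, B. Audoly and K. Bhattacharya, Simple deformation measures for discrete elastic rods and ribbons, arXiv:2107.04842.

\bibitem{Kreiss} H.-O. Kreiss, T. A. Manteuffel, B. Swartz, B. Wendroff and A. B. White, Supra-convergent schemes on irregular grids, \emph{Math. Comp.} 47 (1986), 537--554.

\bibitem{MM} M. G. Mora and S. M\"uller, Derivation of the nonlinear bending-torsion theory for inextensible rods by $\Gamma$-convergence, \emph{Calc. Var. Partial Differential Equations} 18 (2003), 287--305.

\bibitem{Mouthuy} P.-O. Mouthuy, M. Coulombier, T. Pardoen, J.-P. Raskin and A. M. Jonas, Overcurvature describes the buckling and folding of rings from curved origami to foldable tents, \emph{Nat. Commun.} 3 (2012), Art. 1290.

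\bibitem{SSW} S. Scholtes, H. Schumacher and M. Wardetzky, Variational convergence of discrete elasticae, \emph{IMA J. Numer. Anal.} 42 (2022); arXiv:1901.02228.

\bibitem{Wang} C. M. Wang, H. Zhang, R. P. Gao, W. H. Duan and N. Challamel, Hencky bar-chain model for buckling and vibration of beams with elastic end restraints, \emph{Int. J. Struct. Stab. Dyn.} 15 (2015).

\end{thebibliography}

\end{document}
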